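\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\repu}{\mathsf{RePU}}
\DeclareMathOperator{\dist}{dist}

\title{Approximation of Besov Classes by Deep Rectifier Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Ali and Nouy that deep rectified power unit (RePU) and rectified linear unit (ReLU) networks approximate functions of Besov smoothness $\alpha$ in $L^p$ with rate $\alpha/d$, or nearly so, down to and including the critical embedding line. We give a short proof that uses no wavelets and quotes no result on nonlinear approximation. One random shift selects $N$ dyadic cubes, a pointwise estimate bounds the error for all $0<p\le\infty$, and smoothing the indicators of the cubes produces the network. The original statement needs two additional restrictions. We show that it is false without them and prove it in all remaining cases.
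\end{abstract}

\section{Introduction}\label{sec:intro}
A basic test for neural networks as an approximation tool is whether they match adaptive splines and wavelets on classical smoothness classes. The test is hardest for Besov spaces on the critical embedding line $1/\tau=\alpha/d+1/p$. There the embedding into $L^p$ is not compact, and no smoothness is left over to pay for a summation over the scales.

\subsection*{Contribution}
We give a simpler proof of the main theorem of Ali and Nouy \cite[Theorem~4.3]{AN}, which covers this line. We first recall how it and related results have been obtained.

In \cite{GKNV}, the spaces $B^\alpha_p(L^p)$ were treated in the framework of approximation classes that we use below. In \cite{Suzuki,DHP}, spaces strictly above the critical line were treated by emulating B-splines. In \cite{Siegel,Yang}, piecewise polynomials and bit extraction were shown to double the rate for very deep networks. These results also hold only strictly above the line, and both papers leave the line itself aside.

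In \cite{AN}, the line is reached by emulating biorthogonal spline wavelets. That proof rests on the construction of such wavelets, on the wavelet characterization of Besov spaces, and on the $N$-term approximation theorems going back to \cite{DJP} for $p<\infty$ and to \cite{DPY} for $p=\infty$. These theorems carry the main difficulty.

In \cite{Brudnyi}, critical $N$-term estimates were proved for piecewise polynomials on dyadic subcubes of $[0,1)^d$, extending \cite{BS,CDPX}. This is the closest precedent for our Theorem~\ref{thm:Nterm}. Its proof partitions a tree of cubes into paths and needs a covering lemma and a polynomial approximation theorem for differences of cubes.

Our proof consists of three steps.
\begin{enumerate}[label=(\arabic*)]
\item The Besov norm provides a mass $w_Q$ for each dyadic cube, with total mass at most one. At any point, the error of stopping the dyadic refinement is controlled by the mass of the omitted cubes containing that point (Lemma~\ref{lem:chain}).
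\item We mark a cube when the mass accumulated along its branch crosses a randomly shifted grid of mesh $1/N$. On average at most $N$ cubes are marked. At each point we stop at the last marked cube (Lemma~\ref{lem:mark} and Theorem~\ref{thm:Nterm}).
\item We smooth the indicators of all marked cubes with one common kernel. The result is a sum of $\bigO(N)$ products of a bounded number of small networks (Section~\ref{sec:optimal}).
\end{enumerate}
The construction is the same for $p<\infty$ and for $p=\infty$. Besides textbook facts, the proof quotes only Whitney's inequality on a single cube and, as in \cite{AN}, an extension theorem for the domain. It retains the depth bounds of \cite{AN} and also covers $L^p$ for $0<p\le1$.

Several ingredients are borrowed. Telescoping local polynomial approximations is classical \cite{DP} and was used for networks in \cite{Siegel}. Balancing two geometric series pointwise, as we do in step (1), is Hedberg's device \cite{Hedberg}. Step (2) is a form of the shifting technique from combinatorial optimization \cite{HM}, though we do not know of an earlier use of it for $N$-term estimates. The multiplication networks are those of \cite{Yarotsky,GKNV}.

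\subsection*{Outline}
Sections~\ref{sec:nn} and~\ref{sec:app} fix the setting, and Section~\ref{sec:main} summarizes the result. Section~\ref{sec:prelim} contains two elementary network constructions. Section~\ref{sec:besov} proves the $N$-term estimate. In Section~\ref{sec:optimal} we deduce the main result, Theorem~\ref{thm:embed}, and then give the counterexamples, on which the proof does not depend.

\subsection*{Notation and Terminology}
Throughout, $d,r\in\N$ and
\begin{equation}\label{eq:par}
\alpha>0,\qquad 0<q\le\tau\le p\le\infty,\qquad
\gamma:=\frac{\alpha}{d}-\Big(\frac1\tau-\frac1p\Big)\ge0,\qquad m:=\lfloor\alpha\rfloor+1 .
\end{equation}
The critical line is $\gamma=0$. Constants in $\lesssim$ and $\bigO(\cdot)$ may depend on these parameters and on the domain $\Omega$, except in bounds on depth, where they are absolute. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\R^d)$. Cubes are half-open and parallel to the axes. A cube $Q$ has volume $|Q|$, side length $\ell(Q)$ and indicator $\one_Q$.

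An \emph{$(\varepsilon,\delta)$-domain} is a connected open set $\Omega\subset\R^d$ in which any $x,y$ with $|x-y|\le\delta$ are joined by a path of length $\lesssim|x-y|$ whose points $z$ satisfy $\dist(z,\partial\Omega)\ge\varepsilon\min\{|z-x|,|z-y|\}$. A \emph{Lipschitz domain} is an open set with the strong local Lipschitz condition of \cite{Adams}. As in \cite{AN}, we assume that $\Omega$ is an $(\varepsilon,\delta)$-domain if $\tau\le1$ and a Lipschitz domain if $\tau>1$. The upper bounds use this only through Theorem~\ref{thm:ext}.

\subsection{Neural Networks}\label{sec:nn}
Let $\rho_r(t):=\max\{0,t\}^r$. A network of depth $L$ realizes a function
\[
T_L\circ\boldsymbol\sigma_{L-1}\circ T_{L-1}\circ\cdots\circ\boldsymbol\sigma_1\circ T_1,
\]
where the maps $T_l$ are affine and $\boldsymbol\sigma_l$ applies either $\rho_r$ or the identity to each coordinate. Its \emph{weights} are the non-zero entries of the matrices of the $T_l$. Only their number is counted, and their size is unrestricted. The family of networks with $d$ inputs and one output is denoted by $\repu^{r,d,1}$. The case $r=1$ is that of ReLU networks.

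Under composition, numbers of weights and depths add. Networks of equal depth can be run in parallel, and then their numbers of weights add. A scalar output can be carried through an extra layer, or entered in a linear combination, with one more weight. We use these rules without comment.

\subsection{Approximation Classes}\label{sec:app}
For $f\in L^p(\Omega)$, let $E_n(f)$ be the infimum of $\|f-g\|_{L^p(\Omega)}$ over all $g\in L^p(\Omega)$ realized in $\repu^{r,d,1}$ with at most $n$ weights. For $s>0$ and $0<\bar q\le\infty$, the class $A^s_{\bar q}(L^p(\Omega),\repu^{r,d,1})$ consists of those $f$ for which
\[
\|f\|_{A^s_{\bar q}}:=\Big(\sum_{n\ge1}\big[n^sE_n(f)\big]^{\bar q}\,\frac1n\Big)^{1/\bar q}<\infty .
\]
For quasi-normed spaces $Y\hookrightarrow X$, put $K(f,t):=\inf_{g\in Y}(\|f-g\|_X+t\|g\|_Y)$. For $0<\vartheta<1$, the interpolation space $(X,Y)_{\vartheta,\bar q}$ has the quasi-norm
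\[
\|f\|_X+\Big(\int_0^\infty\big[t^{-\vartheta}K(f,t)\big]^{\bar q}\,\frac{dt}{t}\Big)^{1/\bar q}.
\]
Suprema replace the sum and the integral if $\bar q=\infty$.

\subsection{Main Result}\label{sec:main}
Let $\bar\alpha=\alpha$ if $r\ge2$, and let $0<\bar\alpha<\alpha$ if $r=1$. The theorem of \cite{AN} asserts, for $p>1$, the continuous embedding
\begin{equation}\label{eq:main}
B^\alpha_q(L^\tau(\Omega))\hookrightarrow A^{\bar\alpha/d}_\infty(L^p(\Omega),\repu^{r,d,1}),
\end{equation}
together with its interpolated versions. Theorem~\ref{thm:embed} proves these embeddings under the following assumption.

\begin{assumption}[Necessary Restrictions]\label{ass}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} If $\gamma>0$, then $\Omega$ is bounded.
\item\label{A2} If $\gamma=0$ and $p=\infty$, then $q\le1$.
\end{enumerate}
\end{assumption}

These restrictions do not appear in \cite[Theorem~4.3]{AN}, but they exclude only cases in which that statement is false (Proposition~\ref{prop:nec}). Table~\ref{tab} lists all cases.

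\begin{table}[ht]
\centering
\begin{tabular}{llcl}
\toprule
Parameters & Domain $\Omega$ & Approximation Rate & Reference\\
\midrule
$\gamma=0$, $p<\infty$ & bounded or not & $\alpha/d$ & Lemma~\ref{lem:direct}\\
$\gamma=0$, $p=\infty$, $q\le1$ & bounded or not & $\alpha/d$ & Lemma~\ref{lem:direct}\\
$\gamma>0$ & bounded & $\alpha/d$ & Lemma~\ref{lem:direct}\\
\midrule
$\gamma>0$ & unbounded & only $1/\tau-1/p$ & Section~\ref{sec:nec}\\
$\gamma=0$, $p=\infty$, $q>1$ & bounded or not & none & Section~\ref{sec:nec}\\
\bottomrule
\end{tabular}
\caption{Rates for $B^\alpha_q(L^\tau(\Omega))$ in $L^p(\Omega)$. For ReLU networks, our upper bounds carry an additional logarithmic factor.}
\label{tab}
\end{table}

\section{Preliminaries on Rectifier Networks}\label{sec:prelim}
We need networks for products and for smoothed indicators. The first construction is well known, and we include its short proof.

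\begin{lemma}[Multiplication \cite{Yarotsky,GKNV}]\label{lem:mult}
Let $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $r\ge2$, the product $y_1\cdots y_k$ is realized on $\R^k$ with $\bigO(k)$ weights and depth $\bigO(\log k)$.
\item For $r=1$ and $\kappa\in\N$, some network with $\bigO(k\kappa)$ weights and depth $\bigO(\kappa\log k)$ is within $k4^{-\kappa}$ of the product on $[-1,1]^k$ and vanishes at every point of $\R^k$ with a zero coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $xy=(\frac{x+y}{2})^2-(\frac{x-y}{2})^2$ and multiply along a binary tree. For (i), note that $t^r=\rho_r(t)+(-1)^r\rho_r(-t)$ and that $t^2$ is a linear combination of $(t+i)^r$, $0\le i\le r$.

For (ii), let $T(t):=2\rho_1(t)-4\rho_1(t-\frac12)$ be the tent map of $[0,1]$, with iterates $T^i$. The function $\psi(t):=t-\sum_{i=1}^\kappa4^{-i}T^i(t)$ is realized with $\bigO(\kappa)$ weights and layers. Iterating the identity $t-t^2=\frac14T(t)+\frac14(T(t)-T(t)^2)$ gives
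\[
t^2\le\psi(t)\le\min\{t,\;t^2+4^{-\kappa}\},\qquad 0\le t\le1 .
\]
Hence $\psi(|x+y|/2)-\psi(|x-y|/2)$ maps $[-1,1]^2$ into $[-1,1]$ and is within $4^{-\kappa}$ of $xy$ there. It vanishes for all real $x,y$ with $xy=0$. The errors of the $k-1$ multiplications at most add up.
\end{proof}

Next, recall that the sum of $r$ independent uniform variables on $[0,1]$ has the distribution function
\[
H(t)=\frac1{r!}\sum_{i=0}^r(-1)^i\binom ri\rho_r(t-i).
\]
Let $Z\in[0,r]^d$ be a random vector with independent coordinates of this law. For $\eta>0$ and a cube $Q=\prod_i[c_i,c_i+\ell(Q))$, define the \emph{smoothed indicator}
\begin{equation}\label{eq:chi}
\chi_{Q,\eta}(x):=\E\,\one_Q(x-\eta Z)
=\prod_{i=1}^d\Big[H\Big(\frac{x_i-c_i}{\eta}\Big)-H\Big(\frac{x_i-c_i-\ell(Q)}{\eta}\Big)\Big].
\end{equation}
The $i$-th factor takes values in $[0,1]$ and vanishes unless $c_i<x_i<c_i+\ell(Q)+r\eta$. It is realized with depth two and $\bigO(1)$ weights, however small $\eta$ is.

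\section{Besov Spaces and Dyadic Cubes}\label{sec:besov}
In this section we approximate a Besov function by $\bigO(N)$ polynomial pieces. No networks are involved.

\subsection{Besov Spaces}
Let $\Delta_h^mf(x):=\sum_{i=0}^m(-1)^{m-i}\binom mi f(x+ih)$, read as zero unless all the points $x+ih$ lie in $\Omega$. Put $\omega_m(f,t)_\tau:=\sup_{|h|\le t}\|\Delta^m_hf\|_{L^\tau(\Omega)}$. The space $B(\Omega):=B^\alpha_q(L^\tau(\Omega))$ is defined by the quasi-norm
\[
\|f\|_{B(\Omega)}:=\|f\|_{L^\tau(\Omega)}+|f|_{B(\Omega)},\qquad
|f|_{B(\Omega)}:=\big\|\big(2^{j\alpha}\omega_m(f,2^{-j})_\tau\big)_{j\ge0}\big\|_{\ell^q}.
\]
Since $\omega_m$ is monotone, this quasi-norm is equivalent to the integral form used in \cite{AN}. We quote two classical results.

\begin{theorem}[Extension \cite{DS,JS}]\label{thm:ext}
Let $\Omega$ be an $(\varepsilon,\delta)$-domain if $\tau\le1$ and a Lipschitz domain if $\tau>1$. Then every $f\in B(\Omega)$ has an extension $\tilde f$ to $\R^d$ with $\|\tilde f\|_{B(\R^d)}\lesssim\|f\|_{B(\Omega)}$.
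\end{theorem}

\begin{theorem}[Whitney's Inequality {\cite{DP}, \cite[Appendix~A]{HN}}]\label{thm:whitney}
Let $0<\tau\le\infty$ and $f\in L^\tau(\R^d)$. For every cube $Q$ there is a polynomial $P_Q$ of degree less than $m$ with
\[
\|f-P_Q\|_{L^\tau(Q)}\le C(d,m,\tau)\Big(\frac1{|Q|}\int_{|h|\le\ell(Q)}\|\Delta_h^mf\|^\tau_{L^\tau(Q)}\,dh\Big)^{1/\tau}.
\]
For $\tau=\infty$, the mean over $h$ is replaced by a supremum.
\end{theorem}

\subsection{Piecewise Polynomials}\label{sec:pp}
Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$ in $\R^d$, let $\D:=\bigcup_{j\ge0}\D_j$, and let $Q_j(x)$ be the cube of $\D_j$ containing $x$. Fix a non-zero $f\in B(\R^d)$ and put
\[
S_j:=\sum_{Q\in\D_j}P_Q\one_Q\quad(j\ge0),\qquad S_{-1}:=0 .
\]
Summing Whitney's inequality over $\D_j$ gives $\|f-S_j\|_\tau\lesssim\omega_m(f,2^{-j})_\tau$. In particular, $S_j\to f$ in $L^\tau$. Define
\[
a_Q:=\sup_Q|S_j-S_{j-1}|\quad(Q\in\D_j),\qquad
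b_j:=\big\|\big(|Q|^{1/\tau-\alpha/d}a_Q\big)_{Q\in\D_j}\big\|_{\ell^\tau}.
\]
On $Q\in\D_j$, the function $S_j-S_{j-1}$ is a polynomial of degree less than $m$. Equivalence of quasi-norms in finite dimension gives $|Q|^{1/\tau}a_Q\lesssim\|S_j-S_{j-1}\|_{L^\tau(Q)}$. Thus $b_j\lesssim2^{j\alpha}\|S_j-S_{j-1}\|_\tau$, and so $\|(b_j)\|_{\ell^q}\le C_0\|f\|_{B(\R^d)}$ with $C_0$ independent of $f$. For the rest of this section we normalize
\begin{equation}\label{eq:norm}
\|f\|_{B(\R^d)}=1/C_0,\qquad\text{so that}\qquad\|(b_j)\|_{\ell^q}\le1 .
\end{equation}
Give each $Q\in\D_j$ the \emph{mass}
\[
w_Q:=\big(|Q|^{1/\tau-\alpha/d}a_Q\big)^\tau\,b_j^{\,q-\tau},
\]
read as zero if $b_j=0$ or $\tau=\infty$. For $\tau<\infty$, level $j$ has total mass $b_j^q$. Hence the function $F:=\sum_{Q\in\D}w_Q\one_Q/|Q|$ satisfies
\begin{equation}\label{eq:mass}
\int_{\R^d}F=\sum_{Q\in\D}w_Q\le1 .
\end{equation}
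We read $F^{1/p}$ as $1$ if $p=\infty$, so that always $\|F^{1/p}\|_p\le1$.

\begin{lemma}[Pointwise Estimate]\label{lem:chain}
Assume \ref{A2}. Let $F(x)<\infty$, $J\ge0$ and $t>0$. Then
\[
\sum_{j\ge J}w_{Q_j(x)}\le t\qquad\Longrightarrow\qquad
\sum_{j\ge J}a_{Q_j(x)}\lesssim2^{-Jd\gamma}\,t^{1/\tau-1/p}F(x)^{1/p}.
\]
\end{lemma}

\begin{proof}
Write $a_j$, $w_j$ and $F$ for $a_{Q_j(x)}$, $w_{Q_j(x)}$ and $F(x)$. If $\tau=\infty$, then $a_j\le2^{-jd\gamma}$ and we are done. Otherwise, since $b_j\le1$ and $q\le\tau$, we have for $j\ge J$
\begin{equation}\label{eq:aj}
a_j=2^{jd(1/p-\gamma)}\,w_j^{1/\tau}\,b_j^{1-q/\tau}\le2^{jd(1/p-\gamma)}\min\{t,\,2^{-jd}F\}^{1/\tau}.
\end{equation}
In particular, we may assume $F>0$.

If $\gamma>0$, bound the last factor by $t^{1/\tau-1/p}(2^{-jd}F)^{1/p}$ and sum the geometric series.

If $\gamma=0$ and $p<\infty$, put $y_j:=2^{jd}t/F$. Then \eqref{eq:aj} reads
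\[
a_j\le t^{1/\tau-1/p}F^{1/p}\min\big\{y_j^{1/p},\,y_j^{-\alpha/d}\big\}.
\]
The minima have a bounded sum, since the terms with $y_j\le1$ and those with $y_j>1$ form two geometric series.

If $\gamma=0$ and $p=\infty$, then $q\le1$. The equality in \eqref{eq:aj} and H\"older's inequality give
\[
\Big(\sum_{j\ge J}a_j\Big)^q\le\sum_{j\ge J}w_j^{q/\tau}(b_j^q)^{1-q/\tau}\le t^{q/\tau}.\qedhere
\]
\end{proof}

By \eqref{eq:mass}, the lemma applies with $J=0$ and $t=1$ at almost every point. Therefore
\begin{equation}\label{eq:G}
G:=\sum_{Q\in\D}a_Q\one_Q\qquad\text{satisfies}\qquad\|G\|_p\lesssim1 .
\end{equation}
So the series $\sum_j(S_j-S_{j-1})$ converges absolutely almost everywhere, necessarily to $f$, and $|f|\le G$. This proves the embedding $B(\R^d)\hookrightarrow L^p(\R^d)$.

The next lemma is the only adaptive step of the proof.

\begin{lemma}[Selection of Cubes]\label{lem:mark}
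For every $N\in\N$ there is a set $\Lambda\subset\D$ of at most $N$ cubes such that, for all $x\in\R^d$ and $J\ge0$,
\[
Q_j(x)\notin\Lambda\ \text{ for all }j\ge J\qquad\Longrightarrow\qquad\sum_{j\ge J}w_{Q_j(x)}\le\frac1N .
\]
\end{lemma}

\begin{proof}
Let $W_Q$ be the total mass of the cubes of $\D$ that contain $Q$, including $Q$ itself, and let $I_Q:=(W_Q-w_Q,W_Q]$. Choose $\xi$ uniformly in $[0,1/N)$, and put $Q$ in $\Lambda$ if $I_Q$ meets the grid $\xi+N^{-1}\Z$. This has probability at most $Nw_Q$. By \eqref{eq:mass}, the expected size of $\Lambda$ is at most $N$, so some $\xi$ gives $\#\Lambda\le N$.

The intervals $I_{Q_j(x)}$, $j\ge J$, are consecutive. Their union is an interval of length $\sum_{j\ge J}w_{Q_j(x)}$. If it misses the grid, this length is at most $1/N$.
\end{proof}

\begin{theorem}[$N$-term Approximation]\label{thm:Nterm}
Let Assumption~\ref{ass} and \eqref{eq:norm} hold, and let $\Omega':=\{x:\dist(x,\Omega)<1\}$. For every $N\in\N$ there are a set $\Lambda$ of $\bigO(N)$ dyadic cubes and polynomials $R_Q$ of degree less than $m$ such that $S:=\sum_{Q\in\Lambda}R_Q\one_Q$ satisfies
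\[
\|f-S\|_{L^p(\Omega')}\lesssim N^{-\alpha/d},\qquad\sup_Q|R_Q|\lesssim|Q|^{-1/p}\quad(Q\in\Lambda).
\]
\end{theorem}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:mark}. If $\gamma>0$, let $j_0$ be the least level with $2^{j_0d}\ge N$, and add to $\Lambda$ all cubes of $\D_{j_0}$ that meet $\Omega'$. By \ref{A1}, there are $\bigO(N)$ of them.

For $Q\in\Lambda$, put $R_Q:=P_Q-P_{Q^+}$, where $Q^+$ is the smallest cube of $\Lambda$ strictly containing $Q$. If there is none, put $R_Q:=P_Q$. On $Q\in\D_j$ we have $R_Q=S_j-S_i$ for some $-1\le i<j$. Hence $\sup_Q|R_Q|\le\inf_QG\lesssim|Q|^{-1/p}$ by \eqref{eq:G}.

For $x\in\Omega'$, let $J\ge0$ be minimal with $Q_j(x)\notin\Lambda$ for all $j\ge J$. The sum defining $S(x)$ telescopes to $S_{J-1}(x)$. Moreover $2^{-Jd\gamma}\le N^{-\gamma}$, because $\gamma=0$ or $J>j_0$. Lemma~\ref{lem:chain} with $t=1/N$ gives, for almost every $x\in\Omega'$,
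\[
|f(x)-S(x)|\le\sum_{j\ge J}a_{Q_j(x)}\lesssim N^{-\gamma}N^{-(1/\tau-1/p)}F(x)^{1/p}=N^{-\alpha/d}F(x)^{1/p}.
\]
Since $\|F^{1/p}\|_p\le1$, the proof is complete.
\end{proof}

\section{Rectifier Approximation of Smoothness Classes}\label{sec:optimal}
It remains to turn each polynomial piece into a network.

\subsection{Direct Estimates and Embeddings}

\begin{lemma}[Complexity of One Piece]\label{lem:piece}
Let $Q$ be a cube, let $R$ be a polynomial of degree less than $m$ with $\sup_Q|R|\lesssim|Q|^{-1/p}$, and let $0<\eta\le\ell(Q)/(2r)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $r\ge2$, the function $R\chi_{Q,\eta}$ is realized with $\bigO(1)$ weights and depth $\bigO(\log(m+d))$.
\item For $r=1$ and $\kappa\in\N$, some $g$ with $\|R\chi_{Q,\eta}-g\|_p\lesssim4^{-\kappa}$ is realized with $\bigO(\kappa)$ weights and depth $\bigO(\kappa\log(m+d))$.
\end{enumerate}
\end{lemma}

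\begin{proof}
Expand $R$ in monomials of $u:=(x-z)/\ell(Q)$, where $z$ is the center of $Q$. By equivalence of norms, the coefficients are $\bigO(|Q|^{-1/p})$. Each monomial times $\chi_{Q,\eta}$ is a product of fewer than $m+d$ factors, namely coordinates of $u$ and the $d$ factors in \eqref{eq:chi}. On the concentric cube of side $2\ell(Q)$, all factors lie in $[-1,1]$. At every point outside it, one of them is zero. Now apply Lemma~\ref{lem:mult}. In case (ii), the error is $\bigO(4^{-\kappa}|Q|^{-1/p})$ on the larger cube and zero elsewhere.
\end{proof}

\begin{lemma}[Direct Estimates]\label{lem:direct}
Let Assumption~\ref{ass} hold. Then $B(\Omega)\hookrightarrow L^p(\Omega)$, and for all $f\in B(\Omega)$ and $n\in\N$ the following estimates hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $r\ge2$, with networks of depth $\bigO(\log(m+d))$,
\[
E_n(f)\lesssim n^{-\alpha/d}\|f\|_{B(\Omega)}.
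\]
\item For $r=1$, with networks of depth $\bigO\big((1+\alpha/d+1/p)\log(m+d)\log(n+1)\big)$,
\[
E_n(f)\lesssim\Big(\frac{n}{\log(n+1)}\Big)^{-\alpha/d}\|f\|_{B(\Omega)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ext} and homogeneity, we may assume that $f\in B(\R^d)$ satisfies \eqref{eq:norm}. Then $\|f\|_p\lesssim1$ by \eqref{eq:G}. Take $S$ from Theorem~\ref{thm:Nterm} and put $S^\eta:=\sum_{Q\in\Lambda}R_Q\chi_{Q,\eta}$. We claim that
\begin{equation}\label{eq:smooth}
\limsup_{\eta\to0}\|f-S^\eta\|_{L^p(\Omega)}\le\|f-S\|_{L^p(\Omega')}.
\end{equation}
For $p<\infty$, this holds because $S^\eta\to S$ in $L^p$ by dominated convergence.

For $p=\infty$, note first that $\|f(\cdot+h)-f\|_\infty\to0$ as $h\to0$. Indeed, if $\tau<\infty$, then $q<\infty$, so $f(\cdot+h)\to f$ in $B(\R^d)\hookrightarrow L^\infty$ by dominated convergence. If $\tau=\infty$, then $f$ lies in a H\"older--Zygmund class and is H\"older continuous. Since also the finitely many $R_Q$ are locally Lipschitz, we have in $L^\infty$, as $\eta\to0$,
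\begin{align*}
f(x)&=\E\,f(x-\eta Z)+o(1),\\
S^\eta(x)&=\E\sum_{Q\in\Lambda}R_Q(x)\one_Q(x-\eta Z)=\E\,S(x-\eta Z)+o(1).
\end{align*}
Subtracting gives \eqref{eq:smooth}, because $x-\eta Z\in\Omega'$ for $x\in\Omega$ and small $\eta$.

Fix $\eta$ so small that $\|f-S^\eta\|_{L^p(\Omega)}\lesssim N^{-\alpha/d}$ and that Lemma~\ref{lem:piece} applies to every $Q\in\Lambda$. For $r\ge2$, the function $S^\eta$ is realized with $\bigO(N)$ weights. For $r=1$, we obtain a network with $\bigO(N\kappa)$ weights at $L^p$-distance $\bigO(N^{1+1/p}4^{-\kappa})$ from $S^\eta$. The choice
\[
\kappa:=\lceil(1+1/p+\alpha/d)\log_4(N+1)\rceil
\]
gives total error $\bigO(N^{-\alpha/d})$ with $\bigO(N\log(N+1))$ weights.

Given $n$, take the largest $N\le n$ for which the bound on the number of weights is at most $n$. If there is none, then $n\lesssim1$ and the zero network suffices.
\end{proof}

The main result now follows by the standard passage from a direct estimate to the $K$-functional.

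\begin{theorem}[Direct Embeddings]\label{thm:embed}
Let $\alpha>0$, $0<q\le\tau\le p\le\infty$ and $\alpha/d\ge1/\tau-1/p$. Let $\Omega\subset\R^d$ be an $(\varepsilon,\delta)$-domain if $\tau\le1$ and a Lipschitz domain if $\tau>1$, and let Assumption~\ref{ass} hold. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $r\ge2$ and $\bar\alpha=\alpha$, or
\item $r=1$ and $0<\bar\alpha<\alpha$.
\end{enumerate}
Then, for all $0<\theta<\bar\alpha$ and $0<\bar q\le\infty$,
\begin{align*}
B^\alpha_q(L^\tau(\Omega))&\hookrightarrow A^{\bar\alpha/d}_\infty(L^p(\Omega),\repu^{r,d,1}),\\
\big(L^p(\Omega),B^\alpha_q(L^\tau(\Omega))\big)_{\theta/\bar\alpha,\bar q}&\hookrightarrow A^{\theta/d}_{\bar q}(L^p(\Omega),\repu^{r,d,1}).
\end{align*}
\end{theorem}

\begin{proof}
Here constants may also depend on $\bar\alpha$, $\theta$ and $\bar q$. Put $s:=\bar\alpha/d$. Lemma~\ref{lem:direct} gives $E_n(g)\lesssim n^{-s}\|g\|_{B(\Omega)}$, which is the first embedding. For $f\in L^p(\Omega)$ and $g\in B(\Omega)$ we have $E_n(f)\lesssim\|f-g\|_{L^p(\Omega)}+E_n(g)$. Hence $E_n(f)\lesssim K(f,y^{-s})$ for $n\le y\le n+1$, and
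\[
\sum_{n\ge1}\big[n^{\theta/d}E_n(f)\big]^{\bar q}\frac1n
\lesssim\int_1^\infty\big[y^{\theta/d}K(f,y^{-s})\big]^{\bar q}\frac{dy}y
=\frac1s\int_0^1\big[t^{-\theta/\bar\alpha}K(f,t)\big]^{\bar q}\frac{dt}t .
\]
For $\bar q=\infty$, take suprema instead.
\end{proof}

\subsection{Necessity of the Restrictions}\label{sec:nec}
We finally show that neither part of Assumption~\ref{ass} can be dropped. The argument counts sign patterns as in \cite{GJ}. Related lower bounds in $L^p$ are proved in \cite{Siegel}.

\begin{proposition}[Counterexamples]\label{prop:nec}
Let $r,n\in\N$ and assume \eqref{eq:par}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega$ is unbounded, then some non-zero $f\in C_c^\infty(\Omega)$ satisfies
\[
E_n(f)\gtrsim\|f\|_p\gtrsim n^{-(1/\tau-1/p)}\|f\|_{B(\Omega)}.
\]
Thus \eqref{eq:main} fails whenever $\bar\alpha/d>1/\tau-1/p$.
\item If $\gamma=0$, $p=\infty$ and $q>1$, then $E_n(f)/\|f\|_{B(\Omega)}$ is unbounded on $C_c^\infty(\Omega)\setminus\{0\}$. Thus \eqref{eq:main} fails for every $\bar\alpha>0$, even for continuous functions.
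\end{enumerate}
\end{proposition}

\begin{proof}
Given points $x_1,\dots,x_M$, call $\{i:g(x_i)>1/2\}$ a \emph{pattern} if $g$ is realized with at most $n$ weights. There are at most $C_nM^{2n+1}$ patterns, with $C_n$ independent of $M$. Indeed, after repeatedly deleting hidden neurons without outgoing weights, we are left with finitely many architectures, each with at most $n$ weights and $n+1$ biases. For each of them, whether $g(x_i)>1/2$ is decided by the signs of finitely many polynomials in these parameters, one for each neuron and each possible set of active neurons. Their number and degrees are bounded in terms of $n$ and $r$. By Warren's theorem, in the form given in \cite{GJ}, any $l\ge k$ polynomials of degree at most $D$ in $k$ real variables take at most $(8eDl/k)^k$ sign vectors in $\{-1,0,1\}^l$. The count follows.

Below, the $x_i$ are centers of disjoint balls in $\Omega$ of a common radius $2\delta_0$. We fix a smooth $\varphi$ with compact support in $\{|y|<2\delta_0\}$ that equals $1$ on $U:=\{|y|<\delta_0\}$.

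(i) An unbounded $\Omega$ contains infinitely many disjoint balls of some common radius. For Lipschitz domains, this follows from the cone condition. For $(\varepsilon,\delta)$-domains, join any $x\in\Omega$ to a point of $\Omega$ at distance $\delta$. A point of the path equidistant from both ends is the center of a ball of radius $\varepsilon\delta/2$ in $\Omega$, at bounded distance from $x$.

Let $N:=4n+4$. For $I\subset\{1,\dots,M\}$ with $\#I=N$, put $f_I:=\sum_{i\in I}\varphi(\cdot-x_i)$. Then $\|f_I\|_p=N^{1/p}\|\varphi\|_p$. Also $\|f_I\|_{B(\Omega)}\lesssim N^{1/\tau}$, because the supports of the $\Delta_h^m\varphi(\cdot-x_i)$ have bounded overlap for $|h|\le1$.

Suppose that $\|f_I-g\|_{L^p(\Omega)}<cN^{1/p}$, where $c:=\frac12(|U|/2)^{1/p}$ and $g$ is realized with at most $n$ weights. Averaging over $U$ gives $y\in U$ such that $|\one_I(i)-g(x_i+y)|\ge1/2$ for at most $N/2$ indices $i\le M$. For $p=\infty$, take $y=0$. So $I$ differs in at most $N/2$ indices from the pattern of $g(\cdot+y)$. If such a $g$ existed for every $I$, we would have
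\[
\binom{M}{4n+4}\le C_nM^{2n+1}(M+1)^{2n+2},
\]
which is false for large $M$. Hence $E_n(f_I)\ge cN^{1/p}$ for some $I$.

(ii) Choose $M$ with $2^M>C_nM^{2n+1}$, then $M$ balls, and then a set $I$ that is not a pattern. Let $\varphi_k:=k^{-1}\sum_{l=1}^k\varphi(2^l\cdot)$. Since $\alpha=d/\tau$,
\[
2^{j\alpha}\omega_m(\varphi(2^l\cdot),2^{-j})_\tau\lesssim\min\{2^{(j-l)\alpha},\,2^{(l-j)(m-\alpha)}\}.
\]
As $\tau\ge q>1$, the triangle inequality and Young's inequality for sequences give $\|\varphi_k\|_{B(\R^d)}\le C(\varphi)k^{1/q-1}\to0$. But $\varphi_k(0)=1$, so $f:=\sum_{i\in I}\varphi_k(\cdot-x_i)$ has $E_n(f)\ge1/2$ for every $k$.
\end{proof}

\begin{remark}[Unbounded Domains]
If $\gamma>0$ and $\Omega$ is unbounded, omit the cubes of level $j_0$ in the proof of Theorem~\ref{thm:Nterm} and use $2^{-Jd\gamma}\le1$. This gives Lemma~\ref{lem:direct} with the rate $1/\tau-1/p$ in place of $\alpha/d$. By Proposition~\ref{prop:nec}(i), this rate cannot be improved.
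\end{remark}

\begin{remark}[Semi-norms]
In \cite{AN}, the $K$-functional is written with a quasi-semi-norm. For bounded $\Omega$, using $|g|_{B(\Omega)}$ in place of $\|g\|_{B(\Omega)}$ gives the same interpolation spaces, since $\|g\|_{L^\tau(\Omega)}\lesssim\|f\|_{L^p(\Omega)}+\|f-g\|_{L^p(\Omega)}$. For $\Omega=\R^d$, this replacement would make the second embedding false. Indeed, replacing $f$ in Proposition~\ref{prop:nec}(i) by $f(\cdot/\lambda)$ leaves $E_n(f)/\|f\|_p$ unchanged, while $|f|_{B(\R^d)}/\|f\|_p$ decays at least like $\lambda^{\alpha-m}$ as $\lambda\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams}
{\sc R.~A. Adams and J.~J.~F. Fournier}, {\em Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{AN}
{\sc M.~Ali and A.~Nouy}, {\em Approximation of Smoothness Classes by Deep Rectifier Networks}, SIAM J. Numer. Anal., 59 (2021); arXiv:2007.15645.

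\bibitem{BS}
{\sc M.~Sh. Birman and M.~Z. Solomyak}, {\em Piecewise-Polynomial Approximations of Functions of the Classes $W^\alpha_p$}, Mat. Sb., 73 (1967), pp.~331--355.

\bibitem{Brudnyi}
{\sc Yu.~Brudnyi}, {\em Nonlinear Piecewise Polynomial Approximation and Multivariate $BV$ Spaces of a Wiener--L.~Young Type.~I}, arXiv:1511.03971, 2015.

\bibitem{CDPX}
{\sc A.~Cohen, R.~DeVore, P.~Petrushev, and H.~Xu}, {\em Nonlinear Approximation and the Space $BV(\R^2)$}, Amer. J. Math., 121 (1999), pp.~587--628.

\bibitem{DHP}
{\sc R.~DeVore, B.~Hanin, and G.~Petrova}, {\em Neural Network Approximation}, Acta Numer., 30 (2021), pp.~327--444.

\bibitem{DJP}
{\sc R.~A. DeVore, B.~Jawerth, and V.~Popov}, {\em Compression of Wavelet Decompositions}, Amer. J. Math., 114 (1992), pp.~737--785.

\bibitem{DPY}
{\sc R.~A. DeVore, P.~Petrushev, and X.~M. Yu}, {\em Nonlinear Wavelet Approximation in the Space $C(\R^d)$}, in Progress in Approximation Theory, Springer, 1992, pp.~261--283.

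\bibitem{DP}
{\sc R.~A. DeVore and V.~A. Popov}, {\em Interpolation of Besov Spaces}, Trans. Amer. Math. Soc., 305 (1988), pp.~397--414.

\bibitem{DS}
{\sc R.~A. DeVore and R.~C. Sharpley}, {\em Besov Spaces on Domains in $\R^d$}, Trans. Amer. Math. Soc., 335 (1993), pp.~843--864.

\bibitem{GJ}
{\sc P.~W. Goldberg and M.~R. Jerrum}, {\em Bounding the Vapnik--Chervonenkis Dimension of Concept Classes Parameterized by Real Numbers}, Machine Learning, 18 (1995), pp.~131--148.

\bibitem{GKNV}
{\sc R.~Gribonval, G.~Kutyniok, M.~Nielsen, and F.~Voigtlaender}, {\em Approximation Spaces of Deep Neural Networks}, Constr. Approx., 55 (2022); arXiv:1905.01208.

\bibitem{Hedberg}
{\sc L.~I. Hedberg}, {\em On Certain Convolution Inequalities}, Proc. Amer. Math. Soc., 36 (1972), pp.~505--510.

\bibitem{HN}
{\sc L.~I. Hedberg and Yu.~Netrusov}, {\em An Axiomatic Approach to Function Spaces, Spectral Synthesis, and Luzin Approximation}, Mem. Amer. Math. Soc., 188 (2007), no.~882.

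\bibitem{HM}
{\sc D.~S. Hochbaum and W.~Maass}, {\em Approximation Schemes for Covering and Packing Problems in Image Processing and VLSI}, J. ACM, 32 (1985), pp.~130--136.

\bibitem{JS}
{\sc H.~Johnen and K.~Scherer}, {\em On the Equivalence of the $K$-functional and Moduli of Continuity and Some Applications}, in Constructive Theory of Functions of Several Variables, Lecture Notes in Math. 571, Springer, 1977, pp.~119--140.

\bibitem{Siegel}
{\sc J.~W. Siegel}, {\em Optimal Approximation Rates for Deep ReLU Neural Networks on Sobolev and Besov Spaces}, J. Mach. Learn. Res., 24 (2023); arXiv:2211.14400.

\bibitem{Suzuki}
{\sc T.~Suzuki}, {\em Adaptivity of Deep ReLU Network for Learning in Besov and Mixed Smooth Besov Spaces: Optimal Rate and Curse of Dimensionality}, in International Conference on Learning Representations, 2019.

\bibitem{Yang}
{\sc Y.~Yang}, {\em On the Optimal Approximation of Sobolev and Besov Functions Using Deep ReLU Neural Networks}, arXiv:2409.00901, 2024.

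\bibitem{Yarotsky}
{\sc D.~Yarotsky}, {\em Error Bounds for Approximations with Deep ReLU Networks}, Neural Networks, 94 (2017), pp.~103--114.

\end{thebibliography}

\end{document}
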